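\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\func}{\operatorname}

\begin{document}

\title{Exceptional times of semigroups and thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47D06; Secondary: 42A45, 43A46, 47A10}

\begin{abstract}
If the spectral mapping theorem fails for a strongly continuous semigroup,
then its spectrum contains a circle at almost every time. We determine exactly
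which sets of times can be exceptional. On Hilbert spaces the answer is given
by Rajchman's $H$-sets. On Banach spaces it is given by a strictly larger
class, which covers every proper $\sigma$-compact subgroup of the line. A
monotone bound on the Fourier transform of a measure forces the measure to
vanish on all exceptional sets if and only if the bound decays like a power.
On $L_p$-spaces, $1<p<\infty$, any decay to zero is enough.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ generates a strongly continuous semigroup
$\bT=(T_t)_{t\ge0}$ on a complex Banach space $X$, and $\T$ stands for the
unit circle.

The inclusion $e^{t\sigma(A)}\subset\sigma(T_t)\setminus\{0\}$ may be strict.
On a Hilbert space, a theorem of I.~Herbst \cite{He1,He2} describes what
happens then. If, for a single $t_0>0$, the set
$\sigma(T_{t_0})\setminus e^{t_0\sigma(A)}$ contains a point of modulus
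$e^{at_0}$, then $\sigma(T_t)$ contains the whole circle $e^{at}\T$ for almost
every $t>0$. The times at which such a circle is incomplete will be called
\emph{exceptional}.

The reason behind this theorem is that the resolvent must be unbounded along a
sequence $a+is_n$ with $|s_n|\to\infty$. The limit points of $e^{(a+is_n)t}$
then lie in $\sigma(T_t)$, and the numbers $e^{is_nt}$ are dense in $\T$ for
almost every $t$. On a Banach space the resolvent may be bounded on the whole
line $a+i\R$, so that there is no sequence $(s_n)$ to work with. What fails
instead is a Fourier multiplier estimate. Our aim is to use this failure to
determine exactly which sets of times can be exceptional.

We first recall what is known. V.~Wrobel \cite{Wr} obtained Herbst's
conclusion on Banach spaces when the resolvent is unbounded on $a+i\R$, and
asked whether this assumption is needed. The problem, known as the circles
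conjecture, was recently solved in \cite{SC}: for almost every $t$ the circle
lies in the approximate point spectrum of $T_t$.

The nature of the exceptional set is a separate question. For a large class of
hyperbolic equations, H.~Koch and D.~Tataru \cite{KT} proved rotational
symmetry of the essential spectrum outside a countable set of times. R.~Chill,
D.~Seifert and Yu.~Tomilov \cite[Section 2]{CST} suggested that the
exceptional set might be countable in the abstract setting as well. This is
not so: a diagonal semigroup in \cite[Example 6.3]{SC} has an exceptional set
of Hausdorff dimension one. To our knowledge, the results of \cite{SC} are the
closest to ours, and no characterization of exceptional sets has been given.

Our main result, Theorem \ref{main}, provides one. A set consists of
exceptional times of some semigroup if and only if it is covered by countably
many \emph{generalized $H$-sets}. These are defined in terms of scalar
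functions on the line, and Proposition \ref{dual} describes them dually by an
identity between measures. On Hilbert spaces the same statement holds with the
classical $H$-sets of A.~Rajchman (Theorem \ref{hilbert}). The latter fact is
essentially Herbst's argument, and we include it for comparison.

The two classes are different. For every proper $\sigma$-compact subgroup
$\Gamma$ of $\R$ we construct a contraction semigroup on a reflexive space with
\[
\sigma(A)\subset-1+i\R,\qquad
\sigma(T_t)\cap\T=\{1\}\quad\text{for all } t\in\Gamma,\ t>0
\]
(Theorem \ref{groups}). We then find the exact rate of Fourier decay that
allows a measure to replace Lebesgue measure in the circles theorem
(Theorem \ref{decay}). On Banach spaces power decay suffices and no weaker
monotone bound does. On Hilbert spaces and on $L_p$, $1<p<\infty$, any decay to
zero suffices. The case of absolutely continuous measures recovers the almost
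everywhere statement of \cite{SC}, which we do not claim as new.

The method comes from the paper of Y.~Latushkin and R.~Shvidkoy \cite{LS},
which builds on \cite{KVL,LM,LR}. There, hyperbolicity and the invertibility
of $I-T_{2\pi}$ are shown to be multiplier properties of the resolvent, and
these properties are read off from scalar matrix elements. We apply this idea
to the functions on which the multiplier estimate breaks down. They almost
solve $u'=Au$, so every $T_\tau$ acts on them almost as the shift by $\tau$,
and their matrix elements record the exceptional times. Periodic almost
solutions of this kind appear in \cite{LM}, and periodic representations also
figure in \cite{SC}.

The principal new step is the converse: any scalar functions with the right
properties can be built into a semigroup whose resolvent is not a multiplier
(Lemma \ref{realize}). The block structure of that semigroup is modelled on
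J.~Zabczyk's example \cite{Za}. The averaging over times in Sections
\ref{sec:hilbert} and \ref{sec:decay} is the classical device of H.~Weyl and
Rajchman.

\section{Characterization of exceptional sets}\label{sec:char}

The following notation is used in all sections.
\begin{itemize}
\item $R(\lambda,A)=(\lambda-A)^{-1}$, and $\sigma_{\ap}$ is the approximate
point spectrum.
\item $W$ is the algebra of functions $\phi(z)=\sum_{k\in\Z}c_kz^k$ on $\T$
with $\|\phi\|_W=\sum|c_k|<\infty$.
\item $U_\tau f=f(\cdot+\tau)$ for scalar or vector functions on $\R$, and
$\phi(U_\tau)=\sum c_kU_{k\tau}$.
\item $U(\nu)f=\int f(\cdot+r)\,d\nu(r)$ for a finite measure or an
$L_1$-function $\nu$. Thus $U(\nu)U(\nu')=U(\nu*\nu')$.
\item $\hat\nu(s)=\int e^{-isr}\,d\nu(r)$. For periodic $u$, the Fourier
coefficients are denoted by $\hat u(k)$.
\item $\kappa(r)=e^{-r}\chi_{(0,\infty)}(r)$.
\item $K^{[j]}=K+\dots+K$ ($j$ summands) for a set $K\subset\R$.
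\end{itemize}

\begin{definition}\label{dexc}
Let $\Lambda(\bT)$ be the set of $a\in\R$ such that, for some $t_0>0$, the set
$\sigma(T_{t_0})\setminus e^{t_0\sigma(A)}$ meets the circle $e^{at_0}\T$. The
\emph{exceptional set} of $\bT$ is
\[
\E(\bT)=\{t>0:\ e^{at}\T\not\subset\sigma(T_t)\text{ for some }
a\in\Lambda(\bT)\}.
\]
Replacing $\sigma(T_t)$ by $\sigma_{\ap}(T_t)$ in this formula defines a set
$\E_{\ap}(\bT)\supset\E(\bT)$.
\end{definition}

Recall that a compact set $E\subset(0,\infty)$ is an \emph{$H$-set} if there
are an open arc $J\subset\T$ and reals $s_n$, $|s_n|\to\infty$, such that
$e^{is_n\tau}\notin J$ for all $n$ and all $\tau\in E$. See \cite{KL} for the
theory of these sets on the circle.

\begin{definition}\label{dgh}
A sequence of bounded continuous functions $f_n:\R\to\mathbb{C}$ is
\emph{oscillating} if $\|f_n\|_\infty=1$ and $\|U(g)f_n\|_\infty\to0$ for every
$g\in L_1(\R)$. A compact set $E\subset(0,\infty)$ is a \emph{generalized
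$H$-set} if there are a nonzero $\phi\in W$ and an oscillating sequence $(f_n)$
such that
\begin{equation}\label{gh}
\lim_{n\to\infty}\ \sup_{\tau\in E}\|\phi(U_\tau)f_n\|_\infty=0.
\end{equation}
We call $\phi$ a \emph{witness} for $E$.
\end{definition}

It suffices to test oscillation with $g=\kappa$, because $g=\kappa*(g+g')$ for
$g\in C_c^\infty(\R)$. If $f_n(r)=e^{is_nr}$, then
$\|\phi(U_\tau)f_n\|_\infty=|\phi(e^{is_n\tau})|$. So the $H$-sets are exactly
the generalized $H$-sets for which the $f_n$ can be taken to be exponentials.

By \cite[Theorem 4.1]{LS}, a failure of the spectral mapping theorem is a
failure of a discrete multiplier estimate. We need explicit functions that
exhibit it.

\begin{lemma}\label{periodic}
Suppose $1\in\sigma(T_{t_0})\setminus e^{t_0\sigma(A)}$, and put
$\omega=2\pi/t_0$. There are $t_0$-periodic functions $u_n,b_n:\R\to X$, with
$u_n$ continuous and $b_n$ piecewise continuous, and a constant $C$ such that
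\begin{enumerate}
\item[(a)] $C^{-1}\le\|u_n(r)\|\le C$ for all $n$ and $r$;
\item[(b)] $\|b_n\|_\infty\to0$ and $\hat u_n(k)=R(i\omega k,A)\hat b_n(k)$ for
all $k\in\Z$;
\item[(c)] for each $L>0$,
\[
\varepsilon_n(L):=\sup_{r\in\R,\ 0\le t\le L}\|u_n(r+t)-T_tu_n(r)\|\to0;
\]
\item[(d)] $\|U(g)u_n\|_\infty\to0$ for every $g\in L_1(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $i\omega k$ are not in $\sigma(A)$. The spectral mapping theorem
holds for the residual spectrum \cite[Theorem IV.3.7]{EN}, so $I-T_{t_0}$ has
dense range. Hence there are unit vectors $x_n$ with
$y_n:=x_n-T_{t_0}x_n\to0$. For $0\le r<t_0$ put
\[
u_n(r)=T_r\Big(x_n-\Big(1-\frac r{t_0}\Big)y_n\Big),\qquad
b_n(r)=\frac1{t_0}T_ry_n,
\]
and extend periodically. Since $u_n(0)=T_{t_0}x_n=u_n(t_0-)$, the function
$u_n$ is continuous. The identity
\begin{equation}\label{mild}
u_n(r+t)=T_tu_n(r)+\int_0^tT_{t-s}b_n(r+s)\,ds
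\end{equation}
is immediate for $0\le r\le r+t\le t_0$. By concatenation it holds for all
$r\in\R$ and $t\ge0$. As $\|b_n\|_\infty\to0$, this gives (c).

Take Fourier coefficients in $r$ in \eqref{mild} and differentiate at $t=0$. We
obtain $\hat u_n(k)\in D(A)$ and $(i\omega k-A)\hat u_n(k)=\hat b_n(k)$, which
is (b). In particular $\hat u_n(k)\to0$ for each $k$.

The upper bound in (a) is clear. The lower bound holds, after finitely many $n$
are discarded, because $\|T_{t_0-r}u_n(r)\|\to1$ uniformly in $r\in[0,t_0]$.

If $\hat g$ has compact support, then $U(g)u_n$ is a trigonometric polynomial
of bounded degree with coefficients $\hat g(-\omega k)\hat u_n(k)\to0$. Such
$g$ are dense in $L_1(\R)$, and (d) follows.
\end{proof}

For $w\in\T$ and $m\in\mathbb{N}$ put
\[
E(w,m)=\Big\{\tau\in[1/m,m]:\ \|(T_\tau-w)x\|\ge\frac{\|x\|}m
\text{ for all }x\in X\Big\}.
\]
By strong continuity this set is compact.

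\begin{lemma}\label{local}
In the setting of Lemma \ref{periodic}, let $\phi\in C^1(\T)$ vanish for
$|z-w|>1/(2m)$. Then
\[
\lim_{n\to\infty}\ \sup_{\tau\in E(w,m)}\|\phi(U_\tau)u_n\|_\infty=0.
\]
\end{lemma}

\begin{proof}
Put $\psi_\ell(z)=(z-w)^\ell\phi(z)$ for $\ell\ge1$. The Cauchy--Schwarz
inequality and Parseval's identity give
$\|\psi\|_W\le\|\psi\|_\infty+2\|\psi'\|_\infty$ for $\psi\in C^1(\T)$.
Therefore $\|\psi_\ell\|_W\le C_1\ell(2m)^{-\ell}$, with $C_1$ independent of
$\ell$.

Let $\tau\in E(w,m)$ and $v=\phi(U_\tau)u_n$. By (c),
\[
\|T_{j\tau}v(r)-v(r+j\tau)\|\le\|\phi\|_W\,\varepsilon_n(\ell m),
\qquad 0\le j\le\ell .
\]
We expand $(T_\tau-w)^\ell$ and $(U_\tau-w)^\ell$ by the binomial formula and
use $(U_\tau-w)^\ell v=\psi_\ell(U_\tau)u_n$. This yields
\[
m^{-\ell}\|v(r)\|\le\|(T_\tau-w)^\ell v(r)\|
\le C\|\psi_\ell\|_W+2^\ell\|\phi\|_W\,\varepsilon_n(\ell m).
\]
So the upper limit of the supremum in question is at most $CC_1\ell2^{-\ell}$.
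It remains to let $\ell\to\infty$.
\end{proof}

Let us see how the sets $E(w,m)$ make up $\E_{\ap}(\bT)$. For
$a\in\Lambda(\bT)$ choose $t_0$ and $\lambda$ with $\func{Re}\lambda=a$ and
$e^{\lambda t_0}\in\sigma(T_{t_0})\setminus e^{t_0\sigma(A)}$. The rescaled
semigroup $e^{-\lambda t}T_t$ satisfies the hypothesis of Lemma
\ref{periodic}. The approximate point spectrum is closed. Hence
$\{t>0:e^{at}\T\not\subset\sigma_{\ap}(T_t)\}$ is the union of the sets
$E(w,m)$, formed for the rescaled semigroup, over all roots of unity $w$ and
all $m$. For the same reason, in the definition of $\E_{\ap}(\bT)$ it is enough
to let $a$ run through a countable dense subset of $\Lambda(\bT)$. Thus
$\E_{\ap}(\bT)$ is a countable union of sets to which Lemma \ref{local}
applies. We call them the \emph{pieces} of $\E_{\ap}(\bT)$.

The next lemma goes in the opposite direction, from scalar functions to a
semigroup.

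\begin{lemma}\label{realize}
Let $E_1\subset E_2\subset\cdots$ be generalized $H$-sets with a common witness
$\phi$. There is a contraction semigroup $\bT$ on a separable reflexive space
such that
\begin{enumerate}
\item[(a)] $\sigma(A)\subset-1+i\R$;
\item[(b)] for every $t>0$, the set $\sigma(T_t)$ lies in
$\{e^{-2t}\le|z|\le1\}$ and meets $\T$;
\item[(c)] $\phi$ vanishes on $\sigma(T_\tau)\cap\T$ for every
$\tau\in\bigcup_nE_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\|\phi\|_W\le1$. Put
\[
\K_n=\{U(\kappa)\}\cup\{\phi(U_\tau):\tau\in E_n\}.
\]
These operators are contractions on every $L_q(\R)$ and commute with
translations.

\emph{Step 1.} For each $n$ there are $q_n\in(1,\infty)$ and a unit vector
$\xi_n\in L_{q_n}(\R)$ such that
\begin{equation}\label{small}
\|K\xi_n\|_{q_n}\le n^{-n},\qquad K\in\K_n.
\end{equation}
Indeed, let $\varepsilon=n^{-n}/8$. By Definition \ref{dgh} there is a
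continuous $f$ with $\|f\|_\infty=1$ and $\|Kf\|_\infty\le\varepsilon$ for all
$K\in\K_n$. After a translation, $|f(0)|\ge1/2$. Let
$\theta_L(r)=(1-|r|/L)_+$. For $K=U(\nu)$ we have
\[
\|K(\theta_Lf)-\theta_LKf\|_\infty\le\int\min(1,|r|/L)\,d|\nu|(r).
\]
Since $E_n$ is bounded, the right side tends to zero as $L\to\infty$, uniformly
in $K\in\K_n$. So for large $L$ the compactly supported function
$\xi=\theta_Lf$ satisfies $\|\xi\|_\infty\ge1/2$ and
$\|K\xi\|_\infty\le2\varepsilon$ for all $K\in\K_n$. As $q\to\infty$,
\[
\sup_{K\in\K_n}\|K\xi\|_q\le(2\varepsilon)^{1-1/q}\|\xi\|_1^{1/q}\to2\varepsilon,
\qquad \|\xi\|_q\to\|\xi\|_\infty.
\]
Hence $\xi_n=\xi/\|\xi\|_q$ satisfies \eqref{small} for a large $q=q_n$.

\emph{Step 2.} For $0\le j\le n$ define a norm on $L_{q_n}(\R)$ by
\[
|y|_{n,j}=\max_{0\le k\le j}\ n^k\sup_{K_1,\dots,K_k\in\K_n}
\|K_1\cdots K_ky\|_{q_n},
\]
where the term with $k=0$ is $\|y\|_{q_n}$. This norm is equivalent to the
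original one and is invariant under translations. By \eqref{small},
$|\xi_n|_{n,j}=1$. For $j\ge1$ and $K\in\K_n$,
\begin{equation}\label{steps}
|y|_{n,j-1}\le|y|_{n,j},\qquad |Ky|_{n,j-1}\le\frac1n|y|_{n,j}.
\end{equation}

Let $X$ be the $\ell_2$-sum of the spaces $(L_{q_n}(\R),|\cdot|_{n,j})$ over
$n\ge1$ and $0\le j\le n$. It is separable and reflexive. We refer to the
coordinates with a fixed $n$ as the $n$th block. Translation in every
coordinate defines a strongly continuous group of isometries $V_t$ on $X$. Let
$D$ be its generator. Define $B$ on $X$ by
\[
(By)_{n,j}=y_{n,j+1}\quad(0\le j<n),\qquad (By)_{n,n}=0.
\]
It commutes with $V_t$, and $\|B\|\le1$ by \eqref{steps}. The vector $x_n$
whose $n$th block is $(\xi_n,\dots,\xi_n)$ and whose other blocks vanish has
$\|x_n\|=\sqrt{n+1}$ and $\|x_n-Bx_n\|=1$. Thus $1\in\sigma(B)$.

Let $K\in\K_{n_0}$ act on $X$ coordinatewise, and let $m\ge n_0$. The operator
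$(KB)^m$ vanishes on the blocks with $n<m$. On each block with $n\ge m$ its
norm is at most $n^{-m}\le m^{-m}$, by \eqref{steps}. So $KB$ is
quasinilpotent. On $X$, the operator $U(\kappa)$ is $R(1,D)$ and $\phi(U_\tau)$
is $\phi(V_\tau)$. We have shown that
\begin{equation}\label{qn}
BR(1,D)\ \text{ and }\ B\phi(V_\tau),\ \ \tau\in\textstyle\bigcup_nE_n,\
\text{ are quasinilpotent.}
\end{equation}

\emph{Step 3.} Put $T_t=V_te^{t(B-I)}$. This is a contraction semigroup with
generator $A=D+B-I$. If $\func{Re}\lambda\ne-1$, then
$\lambda+1\notin\sigma(D)$ and
\[
\lambda-A=\big(I-BR(\lambda+1,D)\big)(\lambda+1-D).
\]
Here $BR(\lambda+1,D)=BR(1,D)\big(I-\lambda R(\lambda+1,D)\big)$ is
quasinilpotent, by \eqref{qn} and since the factors commute. This proves (a).

Take a maximal commutative algebra of bounded operators on $X$ that contains
$B$ and all $V_t$. Spectra in this algebra coincide with operator spectra. For
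each of its characters $\gamma$,
\[
\gamma(T_t)=\gamma(V_t)e^{t(\gamma(B)-1)},\qquad
|\gamma(V_t)|=1,\qquad|\gamma(B)|\le1.
\]
Hence $e^{-2t}\le|\gamma(T_t)|\le1$, and $|\gamma(T_t)|=1$ exactly when
$\gamma(B)=1$. Such a character exists because $1\in\sigma(B)$, which gives
(b). If $\gamma(B)=1$ and $\tau\in\bigcup_nE_n$, then by \eqref{qn}
\[
0=\gamma\big(B\phi(V_\tau)\big)=\phi\big(\gamma(V_\tau)\big)
=\phi\big(\gamma(T_\tau)\big).
\]
This is (c).
\end{proof}

We can now describe the exceptional sets.

\begin{theorem}\label{main}
For a set $N\subset(0,\infty)$ the following statements are equivalent:
\begin{enumerate}
\item[1)] $N\subset\E(\bT)$ for a contraction semigroup on a separable
reflexive space;
\item[2)] $N\subset\E(\bT)$ for a strongly continuous semigroup on a Banach
space;
\item[3)] $N\subset\E_{\ap}(\bT)$ for a strongly continuous semigroup on a
Banach space;
\item[4)] $N$ is covered by countably many generalized $H$-sets.
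\end{enumerate}
Furthermore, for every $\bT$ the set $\E_{\ap}(\bT)$ is itself a countable
union of generalized $H$-sets.
\end{theorem}

\begin{proof}
The implications 1)$\Rightarrow$2)$\Rightarrow$3) are trivial.

3)$\Rightarrow$4). We prove the last assertion of the theorem. Let $E(w,m)$ be
a piece of $\E_{\ap}(\bT)$, let $u_n$ be the corresponding functions from Lemma
\ref{periodic}, and let $\phi\ne0$ be as in Lemma \ref{local}. Choose unit
functionals $x_n^*$ with $\langle x_n^*,u_n(0)\rangle=\|u_n(0)\|$. The matrix
elements $\langle x_n^*,u_n(\cdot)\rangle$ have sup-norms between $C^{-1}$ and
$C$. After normalization they form an oscillating sequence, by Lemma
\ref{periodic}(d), and they satisfy \eqref{gh} on $E(w,m)$, by Lemma
\ref{local}.

4)$\Rightarrow$1). Let $N\subset\bigcup_{j\ge0}E^{j}$, where $E^j$ is a
generalized $H$-set with witness $\phi_j$. Apply Lemma \ref{realize} to the
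constant sequence $E^j,E^j,\dots$ to get a semigroup $(T^j_t)$. On the
$\ell_2$-sum of the corresponding spaces put
\[
T_t=\bigoplus_{j\ge0}e^{-3jt}T^j_t .
\]
Fix $j$. The sum of the terms with index greater than $j$ has norm at most
$e^{-3(j+1)t}$. The generators of the terms with index $l\le j$ have their
spectra on the lines $-3l-1+i\R$. So the line $-3j+i\R$ does not meet
$\sigma(A)$.

The spectrum of a term with index $l<j$ lies in $\{|z|\ge e^{-(3l+2)t}\}$, and
so misses the circle $e^{-3jt}\T$. Therefore
\[
\sigma(T_t)\cap e^{-3jt}\T=e^{-3jt}\big(\sigma(T^j_t)\cap\T\big).
\]
This set is nonempty, so $-3j\in\Lambda(\bT)$. For $t\in E^j$ it is not the
whole circle, because $\phi_j\ne0$. Thus $E^j\subset\E(\bT)$.
\end{proof}

\begin{corollary}
Suppose $\sigma(A)\cap i\R=\emptyset$ and $1\le p<\infty$. If $R(i\cdot,A)$ is
not a Fourier multiplier on $L_p(\R;X)$, then $\T\subset\sigma_{\ap}(T_t)$ for
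all $t>0$ outside a countable union of generalized $H$-sets.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.7]{LS}, the multiplier property is equivalent to
$\sigma(T_1)\cap\T=\emptyset$. If it fails, then $0\in\Lambda(\bT)$.
\end{proof}

Condition \eqref{gh} has a dual form, which does not involve sequences.

\begin{proposition}\label{dual}
Let $E\subset(0,\infty)$ be compact and $0\ne\phi=\sum c_kz^k\in W$. Then
$\phi$ is not a witness for $E$ if and only if there are $g\in L_1(\R)$ and a
finite complex measure $\beta$ on $E\times\R$ such that
\begin{equation}\label{bezout}
\delta_0=g+\int_{E\times\R}\sum_{k\in\Z}c_k\delta_{r+k\tau}\,d\beta(\tau,r),
\end{equation}
where the integral is taken in the weak$^*$ sense.
\end{proposition}

\begin{proof}
Applying \eqref{bezout} to the translates of a bounded continuous $f$, we get
\[
\|f\|_\infty\le\|U(g)f\|_\infty
+\|\beta\|\sup_{\tau\in E}\|\phi(U_\tau)f\|_\infty .
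\]
This rules out \eqref{gh} for oscillating sequences. Conversely, if $\phi$ is
not a witness, then there is $C$ with
\[
|f(0)|\le C\Big(\|U(\kappa)f\|_\infty
+\sup_{\tau\in E}\|\phi(U_\tau)f\|_\infty\Big),\qquad f\in C_0(\R).
\]
The function $(\tau,r)\mapsto(\phi(U_\tau)f)(r)$ belongs to $C_0(E\times\R)$.
By the Hahn--Banach and Riesz theorems, $f(0)$ is the integral of $U(\kappa)f$
against a measure $\alpha$ on $\R$ plus the integral of this function against a
measure $\beta$. This is \eqref{bezout} with $g=\alpha*\kappa$.
\end{proof}

\section{The case of Hilbert and $\theta$-Hilbertian spaces}\label{sec:hilbert}

On a Hilbert space every bounded symbol is a multiplier, and so the
oscillating functions can be replaced by exponentials. In this section we
record the resulting description. We then show that one of its consequences
survives on spaces obtained from a Hilbert space by interpolation.

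\begin{theorem}\label{hilbert}
For a set $N\subset(0,\infty)$ the following statements are equivalent:
\begin{enumerate}
\item[1)] $N\subset\E(\bT)$ for a contraction semigroup on $\ell_2$;
\item[2)] $N\subset\E_{\ap}(\bT)$ for a strongly continuous semigroup on a
Hilbert space;
\item[3)] $N$ is covered by countably many $H$-sets.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication 1)$\Rightarrow$2) is trivial.

2)$\Rightarrow$3). Consider a piece $E(w,m)$ and the corresponding rescaled
semigroup. By Parseval's identity and Lemma \ref{periodic}(a),(b), the
operators $R(i\omega k,A)$ are not uniformly bounded. So there are unit vectors
$x_n\in D(A)$ and reals $|s_n|\to\infty$ with $(is_n-A)x_n\to0$. Then
$\|T_\tau x_n-e^{is_n\tau}x_n\|\to0$ uniformly for $\tau\le m$. For large $n$
it follows that $|e^{is_n\tau}-w|\ge1/(2m)$ on $E(w,m)$. Hence the piece is an
$H$-set.

3)$\Rightarrow$1). Let $E^j$, $j\ge1$, be $H$-sets covering $N$, with arcs
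$J_j$ and frequencies $s_{j,n}$. Let $A$ be the diagonal operator on
$\ell_2(\mathbb{N}^2)$ with entries $-j-\frac1{2n}+is_{j,n}$. These entries
form a closed set, which misses every line $-j+i\R$. The set
$\sigma(T_t)\cap e^{-jt}\T$ consists of the limit points of
$e^{-jt}e^{is_{j,n}t}$ as $n\to\infty$. It is nonempty, and for $t\in E^j$ it
misses $e^{-jt}J_j$. Thus $-j\in\Lambda(\bT)$ and $E^j\subset\E(\bT)$.
\end{proof}

We next average over times. Let $\mu$ be a finite positive measure on $\R$, let
$E$ be a compact set with $\mu(E)>0$, and put $\mu_E=\chi_E\,\mu/\mu(E)$. Write
$\mu_E^{(k)}$ for the image of $\mu_E$ under $\tau\mapsto k\tau$. If
$\phi=\sum c_kz^k\in W$ has $c_0=1$, then for every bounded continuous $u$
\begin{equation}\label{average}
\int\phi(U_\tau)u\,d\mu_E(\tau)=u-U(\nu)u,\qquad\text{where }\
\nu=-\sum_{k\ne0}c_k\,\mu_E^{(k)}.
\end{equation}

We call $X$ \emph{$\theta$-Hilbertian} if it is isomorphic to a closed subspace
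of a complex interpolation space $[X_0,X_1]_\theta$, with $X_0$ a Hilbert space
and $0<\theta<1$. Hilbert spaces and closed subspaces of $L_p$, $1<p<\infty$,
are examples. A finite measure $\mu$ is a \emph{Rajchman measure} if
$\hat\mu(s)\to0$ as $|s|\to\infty$.

\begin{theorem}\label{theta}
If $X$ is $\theta$-Hilbertian, then $\mu(\E_{\ap}(\bT))=0$ for every strongly
continuous semigroup on $X$ and every positive Rajchman measure $\mu$.
\end{theorem}

\begin{proof}
Suppose that a piece $E$ has $\mu(E)>0$. Take $u_n$ from Lemma \ref{periodic}
and $\phi$ as in Lemma \ref{local}, with $c_0=1$. By \eqref{average},
$\|u_n-U(\nu)u_n\|_\infty\to0$.

Linear combinations of exponentials are dense in $L_1(\mu)$, so $\mu_E$ is a
Rajchman measure. By dominated convergence, so is $\nu$.

Let $\Phi_L$ be the Fej\'er operator on $t_0$-periodic functions, which
multiplies the $k$th coefficient by $(1-|k|/L)_+$. Put
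$S_L=U(\nu)(I-\Phi_L)$. On $L_2([0,t_0];X_1)$ the norm of $S_L$ is at most
$2\|\nu\|$. On $L_2([0,t_0];X_0)$ it is at most
\[
\sup_{k\in\Z}|\hat\nu(-\omega k)|\min(1,|k|/L),
\]
which tends to zero as $L\to\infty$. The spaces $L_2([0,t_0];X_i)$ interpolate
to $L_2([0,t_0];[X_0,X_1]_\theta)$, see \cite[Theorem 5.1.2]{BL}. Hence we can
fix $L$ so that $\|S_L\|\le1/2$ on $L_2([0,t_0];X)$. In the identity
\[
u_n-S_Lu_n=\big(u_n-U(\nu)u_n\big)+U(\nu)\Phi_Lu_n
\]
both terms on the right tend to zero, the second by Lemma \ref{periodic}(b).
Thus $u_n\to0$ in $L_2([0,t_0];X)$, which contradicts Lemma \ref{periodic}(a).
\end{proof}

\section{Exceptional subgroups}\label{sec:groups}

We now produce generalized $H$-sets from a different source. The functions
$f_n$ below are positive, and they are oscillating in the sense of Definition
\ref{dgh} only because their supports are small.

\begin{theorem}\label{groups}
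Let $\Gamma\ne\R$ be a $\sigma$-compact subgroup of $\R$. There is a
contraction semigroup on a separable reflexive space such that
$\sigma(A)\subset-1+i\R$ and
\[
\sigma(T_t)\cap\T=\{1\}\qquad\text{for all }t\in\Gamma\cap(0,\infty).
\]
In particular, $\Gamma\cap(0,\infty)\subset\E(\bT)$.
\end{theorem}

\begin{proof}
By Steinhaus' theorem $\Gamma$ has Lebesgue measure zero. Let
$K\subset\Gamma$ be compact and symmetric, with $0\in K$, and fix $n$. The set
$K^{[n]}$ is compact and null. So there is $\delta>0$ such that
$K^{[n]}+[-\delta,\delta]$ has measure at most $1/n$. Put
\[
\psi_j(r)=\Big(1-\frac{\func{dist}(r,K^{[j]})}\delta\Big)_+,\qquad
f_n=\frac1n\sum_{j=1}^n\psi_j .
\]
Then $0\le f_n\le1$, $f_n(0)=1$, and
$\|U(\kappa)f_n\|_\infty\le\|f_n\|_1\le1/n$. So $(f_n)$ is oscillating.

For $\tau\in K$ we have $K^{[j]}-\tau\subset K^{[j+1]}$, whence
$\psi_j(r+\tau)\le\psi_{j+1}(r)$. Summing over $j$ gives
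$f_n(r+\tau)\le f_n(r)+1/n$. Since $K$ is symmetric,
\[
\|(U_\tau-I)f_n\|_\infty\le1/n,\qquad\tau\in K.
\]
Thus every compact subset of $\Gamma\cap(0,\infty)$ is a generalized $H$-set
with witness $\phi(z)=z-1$. Write $\Gamma\cap(0,\infty)$ as an increasing union
of compact sets and apply Lemma \ref{realize}.
\end{proof}

\section{Sharp Fourier decay}\label{sec:decay}

In this section we decide which bounds on $\hat\mu$ make the circles theorem
true $\mu$-almost everywhere. Let $h:[0,\infty)\to(0,\infty)$ be
nonincreasing. We say that $h$ is \emph{sufficient} for a class of spaces if
the following holds. Whenever $\mu$ is a finite positive measure on $\R$ with
\begin{equation}\label{bound}
|\hat\mu(s)|\le h(|s|),\qquad s\in\R,
\end{equation}
the set $\E(\bT)$ is $\mu$-null for every strongly continuous semigroup on a
space from the class.

\begin{theorem}\label{decay}
Let $h$ be as above.
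\begin{enumerate}
\item[1)] The function $h$ is sufficient for Banach spaces if and only if
$h(s)=O(s^{-\varepsilon})$ as $s\to\infty$ for some $\varepsilon>0$. The same
is true for reflexive spaces.
\item[2)] The function $h$ is sufficient for $\theta$-Hilbertian spaces if and
only if $h(s)\to0$ as $s\to\infty$. The same is true for Hilbert spaces.
\end{enumerate}
In both cases, sufficiency holds also with $\E_{\ap}(\bT)$ in place of
$\E(\bT)$.
\end{theorem}

\begin{proof}
2). If $h\to0$, Theorem \ref{theta} applies. Otherwise a positive multiple of
$\delta_1$ satisfies \eqref{bound}. The set $\{1\}$ is an $H$-set, so $h$ is
not sufficient for Hilbert spaces, by Theorem \ref{hilbert}.

1). Suppose $|\hat\mu(s)|\le C|s|^{-\varepsilon}$ for $s\neq0$. By Theorem
\ref{main} it is enough to show that $\mu(E)=0$ for every generalized $H$-set
$E$. Assume $\mu(E)>0$, and take $\phi$ and $(f_n)$ as in Definition
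\ref{dgh}. Multiplying $\phi$ by a monomial, we arrange that $c_0=1$. By
\eqref{average}, $\|f_n-U(\nu)f_n\|_\infty\to0$. Therefore
\begin{equation}\label{power}
\|f_n-U(\nu^{*m})f_n\|_\infty\to0\qquad\text{for every }m\ge1.
\end{equation}
Let $\mu^{(k)}$ be the image of $\mu$ under $\tau\mapsto k\tau$, and put
$\nu_+=\sum_{k\ne0}|c_k|\mu^{(k)}$. Then $|\nu|\le\nu_+/\mu(E)$ and
$|\hat\nu_+(s)|\le C\|\phi\|_W|s|^{-\varepsilon}$. If $2m\varepsilon>1$, then
$\hat\nu_+^{\,m}\in L_2(\R)$. So $\nu_+^{*m}$ is absolutely continuous, and
hence so is $\nu^{*m}$. As $(f_n)$ is oscillating,
$\|U(\nu^{*m})f_n\|_\infty\to0$. This contradicts \eqref{power}.

Now suppose that $h$ is not $O(s^{-\varepsilon})$ for any $\varepsilon>0$.
Lemma \ref{measure} below gives a measure $\mu$ satisfying \eqref{bound} and a
proper $\sigma$-compact subgroup $\Gamma$ with $\mu(\Gamma\cap(0,\infty))>0$.
By Theorem \ref{groups}, $h$ is not sufficient for reflexive spaces.
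\end{proof}

Rajchman measures on independent sets were found by W.~Rudin \cite{Ru}, and the
possible rates of decay were studied by T.~K\"orner \cite{Ko}. The next lemma is
a variant of their results for an arbitrary monotone $h$. Its proof follows a
construction of R.~Kaufman \cite{Ka}.

\begin{lemma}\label{measure}
Suppose that $h$ is not $O(s^{-\varepsilon})$ for any $\varepsilon>0$. Then
there is a finite positive measure $\mu$ that satisfies \eqref{bound}, has
$\mu((0,\infty))>0$, and is concentrated on a proper $\sigma$-compact subgroup
of $\R$.
\end{lemma}

\begin{proof}
We work first on $\R/\Z$. Let
\[
F_L(x)=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)e^{2\pi ikx},\qquad\text{so that}\quad
0\le F_L(x)\le\frac1{4L\func{dist}(x,\Z)^2}.
\]
For integers $j\ge1$ and $M\ge2$ put $L=M^{2j+2}$ and
\begin{gather*}
g(x)=\frac1M\sum_{q=1}^MF_L(qx),\\
P=\{x:\func{dist}(qx,\Z)\le M^{-2j-1}\text{ for some }1\le q\le M\}.
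\end{gather*}
The trigonometric polynomial $g$ is even and nonnegative, and has mean one and
degree less than $M^{2j+3}$. For $k\ne0$ we have
$0\le\hat g(k)\le d(|k|)/M$, where $d$ counts divisors. Since
$d(k)=O(k^\delta)$ for every $\delta>0$, for fixed $j$ and all large $M$
\begin{equation}\label{coef}
|\hat g(k)|\le M^{-1/2},\qquad k\ne0.
\end{equation}
The set $P$ is a finite union of closed arcs, is symmetric, and contains $0$.
It lies within distance $M^{-2j-1}$ of a set of at most $M^2$ points. With the
bound on $F_L$, this gives
\begin{equation}\label{conc}
\int_{P^c}g\le\frac1M,\qquad\func{mes}P^{[j]}\le\frac{2j}M .
\end{equation}

We choose $M=M_j$ inductively. Write $g_j$ and $P_j$ for the corresponding $g$
and $P$, and put $G_0=1$, $G_j=G_{j-1}g_j$. We require \eqref{coef} and
\begin{enumerate}
\item[(i)] $M_j\ge j^2$, $M_j\ge\deg G_{j-1}$, and
$M_j^{1/4}\ge4^j\sum_k|\hat G_{j-1}(k)|$;
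\item[(ii)] $\int_{P_l^c}G_j\le\int_{P_l^c}G_{j-1}+2^{-j}$ for $1\le l<j$;
\item[(iii)] $h(20M_j^{2j+3})\ge M_j^{-1/4}$.
\end{enumerate}
Condition (i) holds for all large $M_j$. So does (ii): by \eqref{coef}, the
probability measures $g\,dx$ tend weakly to Lebesgue measure as $M\to\infty$,
and $\chi_{P_l^c}G_{j-1}$ has finitely many discontinuities. Condition (iii)
holds for arbitrarily large $M_j$, since otherwise the monotone function $h$
would decay like a power. So the choice is possible.

By \eqref{coef} and (i),
\[
|\hat G_j(k)-\hat G_{j-1}(k)|\le4^{-j}M_j^{-1/4},
\]
and the difference vanishes for $|k|>2M_j^{2j+3}$. Hence $G_j\,dx$ converges
weakly to an even positive measure $\mu_0$ with $\hat\mu_0(0)\ge2/3$. For
$k\ne0$, by (iii) and the monotonicity of $h$,
\begin{equation}\label{mu0}
|\hat\mu_0(k)|\le\sum_{j:\ 2M_j^{2j+3}\ge|k|}4^{-j}h(20M_j^{2j+3})
\le h(2\pi|k|+1).
\end{equation}

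By \eqref{conc} and (i), $\int_{P_l^c}G_l\le2^{-l}$. The set $P_l^c$ is open,
so (ii) gives $\mu_0(P_l^c)\le2^{1-l}$. By the Borel--Cantelli lemma, $\mu_0$
is concentrated on the union of the increasing compact symmetric sets
$Q_l=\bigcap_{j\ge l}P_j$. The set $\bigcup_lQ_l^{[l]}$ is a $\sigma$-compact
subgroup of $\R/\Z$ containing this union. It is Lebesgue null, because
$Q_l^{[l]}\subset P_j^{[j]}$ for $j\ge l$ and $\func{mes}P_j^{[j]}\le2/j$. Let
$\Gamma$ be its preimage in $\R$.

Finally, take a nonzero even Schwartz function $\psi\ge0$ with $\hat\psi$
supported in $[-1,1]$. Extend $\mu_0$ periodically to $\R$ and put
$\mu=c\,\psi\mu_0$ with $c>0$. This measure is concentrated on $\Gamma$, and
\[
\hat\mu(s)=c\sum_k\hat\mu_0(k)\hat\psi(s-2\pi k).
\]
At most one term of the sum is nonzero, and for that term $|s|\le2\pi|k|+1$.
By \eqref{mu0}, the bound \eqref{bound} holds when $c$ is small. The measure
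$\mu$ is even, $\hat\mu(0)>0$ and $\hat\mu(\pi)=0$. So it is not concentrated
at the origin, and $\mu((0,\infty))>0$.
\end{proof}

\begin{corollary}\label{differ}
There are a contraction semigroup on a separable reflexive space, with
$\sigma(A)\subset-1+i\R$, and a positive Rajchman measure $\mu$, with
$\mu((0,\infty))>0$, such that $\sigma(T_t)\cap\T=\{1\}$ for $\mu$-almost every
$t>0$. The exceptional set of this semigroup is not covered by countably many
$H$-sets.
\end{corollary}

\begin{proof}
Apply Lemma \ref{measure} with $h(s)=1/\log(e+s)$, and then Theorem
\ref{groups}. By Theorems \ref{hilbert} and \ref{theta}, every $H$-set is
$\mu$-null.
\end{proof}

\begin{remark}
In Corollary \ref{differ} the resolvent is bounded on $i\R$. Otherwise there
would be unit vectors with $(is_n-A)x_n\to0$ and $|s_n|\to\infty$, and the
proof of Theorem \ref{hilbert} would cover
$\{t>0:\T\not\subset\sigma(T_t)\}$ by countably many $H$-sets. So these
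exceptional times come entirely from the failure of the multiplier property.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{hilbert} give exact descriptions for the class of
all Banach spaces and for Hilbert spaces. For $L_p$ with $1<p<\infty$,
$p\ne2$, Theorem \ref{theta} shows that the family of exceptional sets is
strictly smaller than for general Banach spaces. We have not determined this
family, and we do not know whether Theorem \ref{theta} holds on every uniformly
convex space.
\end{remark}

\end{document}
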